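\documentclass[11pt]{amsart}
\usepackage{amssymb, latexsym}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Diffusion processes in time-dependent domains]
{A Short Proof of the Transience/Recurrence Dichotomy for Diffusion Processes in Time-Dependent Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Take a Brownian motion with drift $B(x)$ on a growing interval $[1,f(t)]$, reflected at both ends. When $B(x)$ is compared with $bx^\gamma$ and $f(t)$ with $c(\log t)^{1/(1+\gamma)}$, a theorem of Pinsky locates the transition from recurrence to transience at $2bc^{1+\gamma}/(1+\gamma)=1$. We give a short proof in which each half of the theorem follows from one application of It\^o's formula to an explicit bounded function. The proof also decides the borderline case that had been left open, where the process turns out to be transient. The same method treats growing domains in $R^d$ and positive recurrence.
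\end{abstract}

\maketitle

\section{Introduction and Statement of Results}

Fix a nondecreasing $C^1$-function $f$ on $[0,\infty)$ with $f(0)>1$, and a bounded $C^3$-domain $\mathcal K\subset R^d$, $d\ge2$, containing the origin. Given a locally bounded, measurable vector field $\mathbf b$, the diffusion with drift $\mathbf b$ and normal reflection in $D_t=f(t)\mathcal K$ is a continuous process $X(t)\in\bar D_t$, $t\ge t_0$, which satisfies
\begin{equation}\label{sded}
dX(t)=dW(t)+\mathbf b(X(t))\,dt+\mathbf n(t,X(t))\,d\ell(t).
\end{equation}
Here $W$ is a Brownian motion, $\mathbf n$ is the inward unit normal, and $\ell$ is continuous, nondecreasing, and grows only when $X(t)\in\partial D_t$. Its one-dimensional counterpart, with a locally bounded, measurable drift $B$ on $[1,\infty)$, is a process $X(t)\in[1,f(t)]$ which satisfies
\begin{equation}\label{sde1}
dX(t)=dW(t)+B(X(t))\,dt+d\ell^-(t)-d\ell^+(t),
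\end{equation}
where $\ell^-$ and $\ell^+$ are continuous, nondecreasing, and grow only when $X(t)=1$ and $X(t)=f(t)$, respectively. For the construction of these processes when $f$ is $C^3$, see \cite{BCS} and \cite{P}. Our arguments apply to any solution of these equations, from any starting point and starting time.

We call the process \emph{recurrent} if almost surely it visits $\mathcal K$ (in one dimension, the point $1$) at an unbounded set of times, and \emph{transient} if $|X(t)|\to\infty$ almost surely. For $\mathbf b=0$ and $d\ge3$, Dembo, Huang and Sidoravicius \cite{DHS} proved transience when $\int^\infty f^{-d}(t)dt<\infty$. They proved recurrence when this integral diverges and $\mathcal K$ is star-shaped, assuming also that $\int^\infty(f')^2(t)dt<\infty$ if $\mathcal K$ is not a ball. Pinsky \cite{P} studied drifts of size $x^\gamma$, for which the critical growth of the domain is logarithmic. Our purpose is to give a short proof of his main theorem.

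Fix $\gamma>-1$ and $b,c>0$, and put
$$
\theta=\frac{2bc^{1+\gamma}}{1+\gamma},\qquad f_0(t)=c(\log t)^{\frac1{1+\gamma}}.
$$

\begin{theorem}\label{T1}
Let $X$ satisfy \eqref{sde1}.

\noindent i. Suppose that $B(x)\le bx^\gamma$ and $f(t)\le f_0(t)$ for all large $x$ and $t$. Then $X$ is recurrent if $\theta<1$, or if $\theta=1$ and $\gamma\ge-\frac12$.

\noindent ii. Suppose that $B(x)\ge bx^\gamma$ and $f(t)\ge f_0(t)$ for all large $x$ and $t$. Then $X$ is transient if $\theta>1$, or if $\theta=1$ and $\gamma<-\frac12$.
\end{theorem}

\noindent\textbf{Remark 1.} This is \cite[Theorem 1]{P}, with the case $\theta=1$, $\gamma<-\frac12$ added. That case is left open in \cite{P}, where recurrence is expected. (We refer throughout to the arXiv version of \cite{P}.)
\medskip

\noindent\textbf{Remark 2.} The proof yields an integral test. Let $B$ be continuous, let $m(x)=\exp(2\int_1^xB)$, and suppose that $\int_1^\infty\frac1m<\infty$. Taking $A=B$ in section 3 shows that $X$ is recurrent if
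$$
\int^\infty\Big(\int_1^{f(t)}m(y)dy\Big)^{-1}dt=\infty,
$$
and transient otherwise. For $B(x)=\frac kx$ with $k>\frac12$, this is the criterion anticipated in the introduction of \cite{P}.
\medskip

For the multi-dimensional process, let $B^+(r)$ and $B^-(r)$ be the supremum and the infimum of $\mathbf b(x)\cdot\frac x{|x|}$ over $|x|=r$. Let $r^+$ and $r^-$ be the maximum and the minimum of $|x|$ over $\partial\mathcal K$. We call $\mathcal K$ star-shaped if $\lambda\mathcal K\subset\mathcal K$ for $0\le\lambda\le1$.

\begin{theorem}\label{T2}
Let $X$ satisfy \eqref{sded}.

\noindent i. Suppose that $\mathcal K$ is star-shaped, and that $B^+(r)\le br^\gamma$ and $r^+f(t)\le f_0(t)$ for all large $r$ and $t$. Then $X$ is recurrent if $\theta<1$, or if $\theta=1$ and $\gamma\ge\frac d2-1$.

\noindent ii. Suppose that $B^-(r)\ge br^\gamma$ and $r^-f(t)\ge f_0(t)$ for all large $r$ and $t$. Then $X$ is transient if $\theta>1$, or if $\theta=1$ and $\gamma<\frac d2-1$.
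\end{theorem}

\noindent\textbf{Remark.} In \cite[Theorem 2]{P}, the value $\theta=1$ is covered only for $d=2$ and $\gamma\ge0$, and part (i) requires $\int^\infty(f')^2(t)dt<\infty$ unless $\mathcal K$ is a ball. On the other hand, star-shapedness is not listed there, although it is assumed in the result of \cite{DHS} on which that proof draws. An example at the end of section 4 shows that part (i) is false without it.
\medskip

The process is \emph{positive recurrent} if its hitting time of $\bar{\mathcal K}$ (in one dimension, of $1$) has finite mean.

\begin{theorem}\label{T3}
Assume the hypotheses of Theorem \ref{T1}(i), with $d=1$, or those of Theorem \ref{T2}(i). If $\theta<1$, or if $\theta=1$ and $\gamma>d-1$, then this hitting time has finite moments of all orders. In particular, $X$ is positive recurrent.
\end{theorem}

\noindent\textbf{Remark.} Positive recurrence for $\theta<1$ is \cite[Theorem 3]{P}. It was suspected there that positive recurrence always fails at $\theta=1$. We do not revisit the results of \cite{P} on growth rates.
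\medskip

The proof of Theorem \ref{T1} in \cite{P} cuts time into blocks and counts excursions. It controls their durations through three estimates on moment generating functions of hitting times, and it proves transience separately for $\gamma\le0$ and for $\gamma>0$. We instead freeze the interval at time $t$ and solve a Poisson equation on it, with a constant source and a Neumann condition at the right endpoint. The source is normalized so that the solutions stay bounded as $t\to\infty$. The solution that vanishes at the right endpoint is then a nondecreasing function of $t$, and so is a companion solution that vanishes at the left endpoint. The first gives recurrence and the second gives transience. The motion of the boundary contributes only terms of the favorable sign, so it never has to be estimated.

The ingredients are classical. See \cite{K} for Lyapunov functions, and \cite[section 5.5]{KS} for solving Poisson's equation by means of the scale function and the speed measure. The idea that a potential which is monotone in time produces a sub- or supermartingale was used by Amir, Benjamini, Gurel-Gurevich and Kozma \cite{ABGK}, with harmonic functions, for random walks in changing environments. Li and Park \cite{LP} recently treated increasing networks whose limit is recurrent or whose initial network is transient; the present problem lies between these two cases. Moumeni \cite{M} obtains a recurrence criterion of inverse-volume type for walks on growing finite sets, from mixing and second moment estimates. No result from these papers, or from \cite{DHS} or \cite{P}, is used in our proofs.

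Section 2 contains two calculus facts. Theorems \ref{T1}, \ref{T2} and \ref{T3} are proved in sections 3, 4 and 5.

We use the following notation. Given $a>0$, a continuous function $A$ on $[a,\infty)$, and a nondecreasing $C^1$-function $\rho(t)>a$, let
$$
m(x)=\exp\Big(2\int_a^xA(y)dy\Big),\qquad M(x)=\int_a^xm(y)dy,
$$
$$
S=\int_a^\infty\frac{dy}{m(y)},\qquad g(t)=\frac1{M(\rho(t))}.
$$
The function $g$ is positive and nonincreasing. For Theorem \ref{T1} we will take $a=1$ and $\rho=f$.

\section{Auxiliary Results}

Define the $C^1$-function $h$ and the $C^{1,2}$-functions $u$ and $v$ by
$$
h(t,y)=\frac{1-g(t)M(y)}{m(y)},\quad u(t,x)=\int_x^{\rho(t)}h(t,y)dy,\quad v(t,x)=\int_a^xh(t,y)dy.
$$

\begin{proposition}\label{P1}
For $a\le x\le\rho(t)$, we have $0\le u,v\le S$ and $v_x=-u_x\ge0$, and these derivatives vanish at $x=\rho(t)$. Moreover, for any real number $\beta$,
\begin{align}
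u_t+\tfrac12u_{xx}+\beta u_x&\ge\tfrac12g(t),\quad\ \ \text{if}\ \beta\le A(x);\label{uineq}\\
v_t+\tfrac12v_{xx}+\beta v_x&\ge-\tfrac12g(t),\quad\text{if}\ \beta\ge A(x).\label{vineq}
\end{align}
\end{proposition}

\begin{proof}
On $[a,\rho(t)]$ the function $g(t)M(\cdot)$ increases from $0$ to $1$. Thus $0\le h\le\frac1m$ there and $h(t,\rho(t))=0$, which gives the first sentence. Since $g'\le0$, we have $h_t\ge0$. Hence
$$
v_t=\int_a^xh_t\,dy\ge0,\qquad u_t=\rho'(t)h(t,\rho(t))+\int_x^{\rho(t)}h_t\,dy\ge0.
$$
Differentiating $mh=1-gM$ in the space variable gives $\frac12h_x+Ah=-\frac12g$. Therefore
$$
\tfrac12v_{xx}+\beta v_x=-\big(\tfrac12u_{xx}+\beta u_x\big)=-\tfrac12g+(\beta-A)h,
$$
and \eqref{uineq} and \eqref{vineq} follow.
\end{proof}

\begin{proposition}\label{P2}
Let $d\ge1$, and suppose that $A(x)=bx^\gamma+\frac{d-1}{2x}$ for all large $x$. Then $S<\infty$, and for some $C>0$,
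\begin{equation}\label{asymp}
\frac1{M(f_0(t))}\sim C\,t^{-\theta}(\log t)^{1-\frac d{1+\gamma}},\quad\text{as}\ t\to\infty.
\end{equation}
Thus $\int^\infty\frac{dt}{M(f_0(t))}=\infty$ if and only if $\theta<1$, or $\theta=1$ and $\gamma\ge\frac d2-1$.
\end{proposition}

\begin{proof}
For large $x$, $m(x)$ is a constant multiple of $x^{d-1}\exp(\frac{2bx^{1+\gamma}}{1+\gamma})$, so $S<\infty$. Also,
$$
(x^{-\gamma}m)'=\big(2b+(d-1-\gamma)x^{-1-\gamma}\big)m\sim2bm,
$$
so $M(x)\sim\frac1{2b}x^{-\gamma}m(x)$ by L'H\^opital's rule. Substitute $x=f_0(t)$.
\end{proof}

\section{Proof of Theorem \ref{T1}}

Take $a=1$ and $\rho=f$. In each part we choose a continuous $A$ which equals $bx^\gamma$ for large $x$, so that Proposition \ref{P2} applies with $d=1$. The stochastic integrals in this paper have integrands that are bounded on bounded time intervals, so they are martingales.
\medskip

\noindent\emph{Proof of (i).} Since $B$ is locally bounded, we can choose $A\ge B$ on $[1,\infty)$. Since $f\le f_0$ eventually, Proposition \ref{P2} gives $\int^\infty g=\infty$.

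For $n\ge t_0$, let $T_n=\inf\{t\ge n:X(t)=1\}$. Apply It\^o's formula to $u(t,X(t))$ on $[n,T_n]$. On this interval $\ell^-$ is constant, and $\ell^+$ does not contribute because $u_x(t,f(t))=0$. So by \eqref{uineq},
\begin{equation}\label{du}
du(t,X(t))\ge u_x(t,X(t))\,dW(t)+\tfrac12g(t)\,dt.
\end{equation}
Integrate over $[n,t\wedge T_n]$, take expectations, and let $t\to\infty$. As $0\le u\le S$, we obtain
$$
E\int_n^{T_n}g(t)dt\le2S.
$$
Since $\int_n^\infty g=\infty$, it follows that $T_n<\infty$ a.s. This holds for every integer $n\ge t_0$, so $X$ is recurrent.
\medskip

\noindent\emph{Proof of (ii).} Now choose $A\le B$ on $[1,\infty)$. Since $f\ge f_0$ eventually, Proposition \ref{P2} gives $\int^\infty g<\infty$. In particular, $g(t)\to0$ and $f(t)\to\infty$.

Apply It\^o's formula to $v(t,X(t))$. By \eqref{vineq}, together with $v_x(t,1)\ge0$ and $v_x(t,f(t))=0$, the bounded process
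$$
v(t,X(t))+\frac12\int_{t_0}^tg(r)dr
$$
is a submartingale. Hence $v(t,X(t))$ converges a.s. Let $s(x)=\int_1^x\frac{dy}{m(y)}$. By dominated convergence,
$$
0\le s(X(t))-v(t,X(t))\le\int_1^\infty\frac{\min(1,g(t)M(y))}{m(y)}\,dy\to0.
$$
Thus $s(X(t))$ converges a.s. As $s$ is strictly increasing, $X(t)$ has a limit in $[1,\infty]$.

On the event that $X$ is bounded, $\ell^+$ is eventually constant, because $f(t)\to\infty$. Then \eqref{sde1} gives, for all large $n$,
$$
W(n+1)-W(n)\le X(n+1)-X(n)-\int_n^{n+1}B(X(t))dt,
$$
and the right hand side is bounded in $n$. But independent standard Gaussian variables are a.s. unbounded above. So $X$ is a.s. unbounded, and its limit is $\infty$.
\hfill$\square$

\section{Proof of Theorem \ref{T2}}

Fix $a\in(0,r^-)$, so that $\{|x|\le a\}\subset\mathcal K$. Put $R(t)=|X(t)|$ and $\beta(x)=\frac{d-1}{2|x|}+\mathbf b(x)\cdot\frac x{|x|}$. For a $C^{1,2}$-function $F(t,r)$, It\^o's formula away from the origin reads
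\begin{equation}\label{itod}
dF(t,R)=F_r\frac XR\cdot dW+\big(F_t+\tfrac12F_{rr}+\beta(X)F_r\big)dt+F_r\frac XR\cdot\mathbf n\,d\ell.
\end{equation}
In each part we choose a continuous $A$ which equals $br^\gamma+\frac{d-1}{2r}$ for large $r$.
\medskip

\noindent\emph{Proof of (i).} Take $\rho=r^+f$, so that $R(t)\le\rho(t)$, and choose $A$ with $A(|x|)\ge\beta(x)$ for $|x|\ge a$. By Proposition \ref{P2}, $\int^\infty g=\infty$.

Let $T_n=\inf\{t\ge n:R(t)\le a\}$. If $T_n>n$, apply \eqref{itod} to $F=u$ on $[n,T_n]$. Since $\mathcal K$ is star-shaped, $x\cdot\mathbf n(t,x)\le0$ on $\partial D_t$. Since also $u_r\le0$, the last term in \eqref{itod} is nonnegative. So by \eqref{uineq},
\begin{equation}\label{dud}
du(t,R(t))\ge u_r\frac XR\cdot dW+\tfrac12g(t)\,dt.
\end{equation}
As in section 3, this gives $E\int_n^{T_n}g\le2S$, and so $T_n<\infty$ a.s. for every $n$.
\medskip

\noindent\emph{Proof of (ii).} Take $\rho=r^-f$, and choose $A$ with $A(|x|)\le\beta(x)$ for $|x|\ge a$. By Proposition \ref{P2}, $\int^\infty g<\infty$, so $g(t)\to0$ and $\rho(t)\to\infty$.

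We replace $v$ by a function that is flat for $r\le a$ and for $r\ge\rho(t)$. Let $\chi(y)=1-e^{-(y-a)^2}$ and $\psi(z)=(\max(1-z,0))^2$. Define
$$
w(t,r)=\int_a^{\max(r,a)}\frac{\chi(y)\,\psi(g(t)M(y))}{m(y)}\,dy.
$$
Since $\psi$ is $C^1$ and $\chi(a)=\chi'(a)=0$, the function $w$ is $C^{1,2}$. It vanishes for $r\le a$, so \eqref{itod} applies to it at all times. We have $0\le w\le S$, $w_r\ge0$ and $w_t\ge0$. For $r\ge a$, using $0\le\chi\le1$, $\chi'\ge0$ and $-2\le\psi'\le0$, we get
$$
\tfrac12w_{rr}+Aw_r=\frac1{2m}\frac\partial{\partial r}\big(\chi\,\psi(gM)\big)\ge\tfrac12\chi\,g\,\psi'(gM)\ge-g.
$$
On $\partial D_t$ we have $|x|\ge\rho(t)$, and hence $w_r=0$. Thus, by \eqref{itod}, $w(t,R(t))+\int_{t_0}^tg$ is a bounded submartingale, and $w(t,R(t))$ converges a.s.

By dominated convergence, $w(t,r)$ tends to $\sigma(r)=\int_a^{\max(r,a)}\frac\chi m$ as $t\to\infty$, uniformly in $r$. So $\sigma(R(t))$ converges a.s. On the event that $R$ is bounded, $\ell$ is eventually constant, and \eqref{sded} shows that the increments $W(n+1)-W(n)$ are bounded. This event therefore has probability zero, and the limit of $\sigma(R(t))$ is $\sigma(\infty)$. Since $\sigma$ is nondecreasing and $\sigma(r)<\sigma(\infty)$ for finite $r$, we conclude that $R(t)\to\infty$ a.s.
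\hfill$\square$
\medskip

\noindent\textbf{Example.} We show that star-shapedness cannot be omitted from part (i). Let $d=2$ and $Q=(1,3)\times(-1,1)$. Let $\mathcal K$ be a smooth, horseshoe-shaped domain which contains $0$ and satisfies $\mathcal K\cap Q=\{x\in Q:x_1>2\}$. Let $\mathbf b(x)=-x$, and let $f$ be smooth with $f(t)=\log t$ for large $t$. The other hypotheses of part (i) hold with $\gamma=0$, $c=r^+$ and $b=\frac1{4c}$, for which $\theta=\frac12$. Also, $\int^\infty(f')^2(t)dt<\infty$.

Let $Y(t)=e^{-t}\int_0^te^sdW(s)$. By the law of the iterated logarithm, $|Y(t)|=O(\sqrt{\log t})$ a.s. So for large $t_0$, the event
$$
H=\{|Y(t)|\le\tfrac14f(t)\ \text{for all}\ t\ge t_0\}
$$
has positive probability. Start $X$ from $(2f(t_0),0)$ at time $t_0$, and let $\tau$ be the exit time of $X(t)/f(t)$ from $Q$. Up to time $\tau$, the process $Z=X-Y$ satisfies $dZ=-Z\,dt+(1,0)\,d\ell$, and $\ell$ grows only when $X_1=2f$.

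On $H$, it follows that $|Z_2|\le\frac14f$ and $Z_1>0$ up to time $\tau$. Moreover, $Z_1(t_0)\le\frac94f(t_0)$, and $Z_1$ can increase only when $Z_1=2f-Y_1\le\frac94f$. Since $f$ is nondecreasing, $Z_1\le\frac94f$ up to time $\tau$. Thus $X(t)/f(t)$ stays in the compact subset $[2,\frac52]\times[-\frac12,\frac12]$ of $Q$, so $\tau=\infty$. Hence $|X(t)|\to\infty$ on $H$, and $X$ is not recurrent.

\section{Proof of Theorem \ref{T3}}

Keep the notation of the proof of part (i) of Theorem \ref{T1} or of Theorem \ref{T2}, and write $R=|X|$ in both cases. It suffices to bound the moments of $T=T_{t_0}$, and we may assume that $R(t_0)>a$. Let
$$
G(t)=\frac1{4S}\int_{t_0}^tg(r)dr,\qquad V(t)=\big(2S-u(t,R(t))\big)e^{G(t)}.
$$
Since $0\le u\le S$, we have $Se^G\le V\le2Se^G$ and $(2S-u)G'\le\frac12g$. So \eqref{du} or \eqref{dud} shows that $V(t\wedge T)$ is a supermartingale. Hence $SEe^{G(t\wedge T)}\le V(t_0)\le2S$, and letting $t\to\infty$ gives
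$$
Ee^{G(T)}\le2.
$$
If $\theta<1$, or if $\theta=1$ and $\gamma>d-1$, then $tg(t)\to\infty$ by \eqref{asymp} and the fact that $\rho\le f_0$ eventually. So $G(t)/\log t\to\infty$, and $ET^p<\infty$ for every $p>0$.
\hfill$\square$

\end{document}
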